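\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\addtocounter{section}{-1}

\title[Factorizations in noncommutative double Bruhat cells]
{Factorizations in noncommutative double Bruhat cells: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of A.~Berenstein and V.~Retakh
\cite[Theorem 4.11]{br} on factorizations of matrices over a skew field.

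The problem is to recover the parameters $t_k$ from a product
$x=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ of elementary matrices taken along a
reduced word for a pair of permutations $(u,v)$. It arose in the theory of total
positivity. In the commutative case it was solved by A.~Berenstein, S.~Fomin and
A.~Zelevinsky \cite{bfz,bz0,fz,bz}: each $t_k$ is a Laurent monomial in minors of
another matrix $y$, the \emph{twist} of $x$. Berenstein and Retakh proved that
over a skew field each $t_k$ is a ratio of two quasiminors of $y$, in the sense
of I.~Gelfand and V.~Retakh \cite{gr}.

The proof in \cite{br} is the only earlier one we know in the noncommutative
case. It is an induction on $\ell(u)+\ell(v)$ with four cases, one of which
contains a second induction with four subcases. It uses commutation relations
between the factors, a Dodgson identity for quasiminors, and a comparison of the
twists of different cells.

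We keep the word and the cell fixed. We move a lower triangular matrix through
the product from right to left, and an upper unitriangular matrix from left to
right. Each move is trivial or is a $2\times2$ identity. The result is one
formula, \eqref{eq:cut}, depending on the place $k$ where the product is cut.
For $k=0$ and $k=m$ it computes the twist. For every $k$ it then gives a Gauss
factorization of $y$, with rows and columns permuted, whose diagonal consists of
the required quasiminors. All double reduced words are treated at once, and
nothing is needed about quasideterminants except their definition. The argument
works over any ring, provided that the $t_k$ are invertible.

The tools have commutative precedents. B.~Marsh and K.~Rietsch \cite{mr} obtain
factorization parameters in flag varieties, which cover the case $u=e$, from the
chain of flags defined by the partial products. Pairs of such chains are studied
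by V.~Mouquin \cite{mo} and by L.~Shen and D.~Weng \cite{sw}, and J.-H.~Lu and
Y.~Mi \cite{lm} express twisted minors in Bott--Samelson coordinates. These are
the works closest to ours: formula \eqref{eq:cut} can be read as a matrix form of
a pair of chains of flags. Moving a triangular matrix through the ``braid
matrices'' $z_i(a)$ of Section~\ref{sec:basic} is a standard device in the study
of braid varieties; see \cite{me,cggs} and \cite[Lemma 4.10]{cgss}. For an
approach to the commutative formulas through dimers see \cite{cl}, and for
configurations of flags over a skew field see \cite{gk}. Our contribution is the
observation that two such moves prove the whole noncommutative theorem. We use
no result from any of these papers.

Section~\ref{sec:quasiminors} fixes the notation and explains how to read
quasiminors from a Gauss factorization. Section~\ref{sec:basic} contains two
lemmas on elementary matrices, and Section~\ref{sec:example} illustrates them.
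The theorem is stated and proved in Section~\ref{sec:cells}. In
Section~\ref{sec:other}, which the proof does not use, we write the quasiminors
as ordered monomials in the $t_k$ and reprove that the twist is a bijection.

\section{Quasiminors and the Gauss factorization}
\label{sec:quasiminors}

\subsection{Notation for $GL_n(R)$}
Let $R$ be an associative ring with $1$, let $R^\times$ be its group of units,
and let $G=GL_n(R)$. The setting of \cite{br} is the case where $R$ is a skew
field. We write $[a,b]=\{a,a+1,\dots,b\}$, and $E_{pq}$ for the matrix units.

Let $U$ and $U^-$ be the groups of upper and lower unitriangular matrices, and
$H$ the group of diagonal matrices with entries in $R^\times$. Put $B=HU$ and
$B^-=HU^-$. Since $B^-\cap U=\{1\}$, a matrix $g\in B^-U$ has a unique
\emph{Gauss factorization} $g=[g]_-[g]_+$ with $[g]_-\in B^-$ and $[g]_+\in U$.

For $i\in[1,n-1]$ let $\varphi_i:GL_2(R)\to G$ be the embedding in rows and
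columns $i,i+1$. For $t\in R^\times$ put
$$
x_i(t)=\varphi_i\mat{1}{t}{0}{1},\qquad
x_{-i}(t)=\varphi_i\mat{t^{-1}}{0}{1}{t},\qquad
\ov{s_i}=\varphi_i\mat{0}{-1}{1}{0}.
$$
Let $s_i=(i,i+1)\in S_n$, and let $\ell(w)$ be the number of inversions of
$w\in S_n$. Thus $\ell(ws_i)>\ell(w)$ if and only if $w(i)<w(i+1)$. For a
reduced word $(j_1,\dots,j_l)$ of $w$ put
$\ov w=\ov{s_{j_1}}\cdots\ov{s_{j_l}}$. This matrix does not depend on the word,
because it acts on the standard basis by
\begin{equation}\label{eq:signs}
\ov w\,e_j=(-1)^{d(w,j)}e_{w(j)},\qquad d(w,j)=\#\{a<j: w(a)>w(j)\}.
\end{equation}
Formula \eqref{eq:signs} follows by induction on $l$: if $w(i)<w(i+1)$, then
$d(ws_i,i)=d(w,i+1)$ and $d(ws_i,i+1)=d(w,i)+1$, and the other values of $d$ do
not change.

Let $J=\diag(-1,1,\dots,(-1)^n)$, and put
$$
g^\theta=JgJ,\qquad g^\iota=(g^\theta)^{-1}.
$$
The involutive automorphism $\theta$ preserves $U$, $U^-$ and $B^-$, and does
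not change diagonal entries. It sends $\ov{s_i}$ to its inverse, so
\begin{equation}\label{eq:theta}
\ov w^{\,\theta}=\ov{w^{-1}}^{\,-1}.
\end{equation}

\subsection{Positive quasiminors}
The \emph{quasideterminant} of a square matrix $A=(a_{pq})$ with marked position
$(p,q)$ is
$$
|A|_{pq}=a_{pq}-\rho\,(A^{pq})^{-1}\gamma .
$$
Here $A^{pq}$ is $A$ without row $p$ and column $q$, while $\rho$ and $\gamma$
are that row and that column without $a_{pq}$. It is defined when $A^{pq}$ is
invertible. For a $1\times1$ matrix it is the only entry.

\begin{definition}[\cite{br}]
For $w,w'\in S_n$ and $j\in[1,n]$, the \emph{positive quasiminor} of $g$ is
$$
\Delta^j_{w,w'}(g)=(-1)^{d(w,j)+d(w',j)}\,
\bigl|g_{w[1,j],\,w'[1,j]}\bigr|_{w(j),\,w'(j)}\,,
$$
where $g_{I,I'}$ is the submatrix with rows $I$ and columns $I'$.
\end{definition}

The next lemma is the familiar description of Gauss pivots as
quasideterminants.

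\begin{lemma}\label{le:gauss}
If $\ov w^{\,-1}g\,\ov{w'}=bc$ with $b\in B^-$ and $c\in U$, then
$\Delta^j_{w,w'}(g)$ is defined and equals $b_{jj}$ for every $j$.
\end{lemma}

\begin{proof}
A quasideterminant is unchanged when unmarked rows or columns are reordered or
multiplied by $-1$. It changes sign when the marked row or column does. By
\eqref{eq:signs}, $\Delta^j_{w,w'}(g)$ is therefore the $(j,j)$-quasideterminant
of the leading $j\times j$ block of $bc$. This block has the form
$$
\mat{b'}{0}{\rho}{b_{jj}}\mat{c'}{\gamma}{0}{1}
=\mat{b'c'}{b'\gamma}{\rho c'}{\rho\gamma+b_{jj}}
$$
with $b',c'$ invertible, and
$\rho\gamma+b_{jj}-\rho c'(b'c')^{-1}b'\gamma=b_{jj}$.
\end{proof}

\section{Elementary factorizations in $GL_n(R)$}
\label{sec:basic}

For $i\in[1,n-1]$ and $a\in R$ put
$$
z_i(a)=\varphi_i\mat{a}{-1}{1}{0}
=(1+aE_{i,i+1})\,\ov{s_i}=\ov{s_i}\,(1-aE_{i+1,i}),
$$
and let $Z_i=\{z_i(a):a\in R\}$. For negative indices we set $Z_{-i}=\{1\}$ and
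$s_{-i}=e$. For $w\in S_n$ put
$$
Z(w)=U\ov w\,\cap\,\ov w\,U^- .
$$
We begin with a standard fact.

\begin{lemma}\label{le:reduced}
If $(j_1,\dots,j_l)$ is a reduced word for $w$, then
$Z_{j_1}\cdots Z_{j_l}\subset Z(w)$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. First let $i=j_l$ and
$w=w's_i$. Then $w'(i)<w'(i+1)$, so
$$
U\,\ov{w'}\,z_i(a)=U\,(1\pm aE_{w'(i),w'(i+1)})\,\ov w=U\ov w .
$$
Next let $i=j_1$ and $w=s_iw''$. Then $p=(w'')^{-1}(i)$ is less than
$q=(w'')^{-1}(i+1)$, so
\[
z_i(a)\,\ov{w''}\,U^-=\ov w\,(1\pm aE_{qp})\,U^-=\ov w\,U^- .\qedhere
\]
\end{proof}

Now we move a triangular matrix past one factor.

\begin{lemma}\label{le:move}
Let $i\in[1,n-1]$, $\nu=\pm i$ and $t\in R^\times$.

{\rm(a)} For every $b\in B^-$ there are $b'\in B^-$ and $\alpha\in Z_\nu$ such
that
$$x_\nu(t)\,b=b'\alpha^\theta .$$
The diagonal of $b'$ is obtained from that of $b$ by replacing the entries
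$(p,q)$ in positions $i,i+1$ with
\begin{equation}\label{eq:diagonal}
(p',q')=\begin{cases}
(t^{-1}p,\ tq)&\text{if $\nu<0$,}\\
(tq,\ t^{-1}p)&\text{if $\nu>0$.}
\end{cases}
\end{equation}

{\rm(b)} For every $c\in U$ there are $c'\in U$ and $\beta\in Z_{-\nu}$ such that
$$c\,x_\nu(t)=\beta c' .$$
\end{lemma}

\begin{proof}
Part (a) for $\nu<0$ holds with $\alpha=1$, since $x_{-i}(t)\in B^-$. Part (b)
for $\nu>0$ holds with $\beta=1$, since $x_i(t)\in U$.

In the other two cases, divide $[1,n]$ into the block $\{i,i+1\}$ and
singletons. For any $\alpha,\beta\in Z_i$, the matrix
$b'=x_i(t)\,b\,(\alpha^\theta)^{-1}$ is block lower triangular and
$c'=\beta^{-1}c\,x_{-i}(t)$ is block upper triangular. Their diagonal blocks are
the products of the diagonal blocks of the factors. So only the block
$\{i,i+1\}$ has to be checked. There we have
\begin{align*}
\mat{1}{t}{0}{1}\mat{p}{0}{r}{q}
&=\mat{tq}{0}{q}{t^{-1}p}\mat{q^{-1}(t^{-1}p+r)}{1}{-1}{0},\\
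\mat{1}{r}{0}{1}\mat{t^{-1}}{0}{1}{t}
&=\mat{t^{-1}+r}{-1}{1}{0}\mat{1}{t}{0}{1}.
\end{align*}
The first identity proves (a), and the second proves (b).
\end{proof}

\section{An example in $GL_2(R)$}
\label{sec:example}

Let $x=x_1(t_1)\,x_{-1}(t_2)$. The two identities above give
$$
x=b\,z_1(a)^\theta=z_1(t_2^{-1}+t_1)\,c,
$$
where
$$
b=\mat{t_1t_2}{0}{t_2}{(t_2t_1)^{-1}},\qquad c=x_1(t_2),\qquad
a=t_2^{-1}+(t_2t_1t_2)^{-1}.
$$
Removing both triangular factors and applying $\theta$, we get
$$
y=(b^{-1}xc^{-1})^\theta=\mat{a}{(t_1t_2)^{-1}}{1}{t_2}.
$$
The parameters are ratios of quasiminors of $y$:
\begin{align*}
t_1&=y_{12}^{-1}\,(y_{11}-y_{12}y_{22}^{-1}y_{21})
=\Delta^1_{e,s_1}(y)^{-1}\Delta^2_{s_1,s_1}(y),\\
t_2&=y_{21}^{-1}\,y_{22}=\Delta^1_{s_1,e}(y)^{-1}\Delta^1_{s_1,s_1}(y).
\end{align*}

\section{Factorizations in double Bruhat cells}
\label{sec:cells}

\subsection{Double Bruhat cells and the twist}
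The definitions in this subsection are those of \cite{br}. For $u,v\in S_n$, the
\emph{double Bruhat cell} and the \emph{reduced double Bruhat cell} are
$$
G^{u,v}=B\ov uB\cap B^-\ov vB^-,\qquad L^{u,v}=U\ov uU\cap B^-\ov vB^- .
$$

\begin{definition}
The \emph{twist} of $x\in L^{u,v}$ is
$$
\psi^{u,v}(x)
=([x\ov{v^{-1}}]_-)^\iota\,(x^\iota)^{-1}\,([\ov u^{\,-1}x]_+)^\iota
=\Bigl([x\ov{v^{-1}}]_-^{-1}\;x\;[\ov u^{\,-1}x]_+^{-1}\Bigr)^\theta .
$$
\end{definition}

The existence of the two Gauss factorizations in this formula will come out of
the proofs below.

A \emph{double reduced word} for $(u,v)$ is a sequence $(i_1,\dots,i_m)$ of
indices $\pm1,\dots,\pm(n-1)$ in which the positive terms form a reduced word
for $v$, and the negative terms, with their signs removed, form a reduced word
for $u$. Recall that $s_{-i}=e$ for $i>0$. For $k\in[0,m]$ put
$$
v_{\le k}=s_{i_1}\cdots s_{i_k},\qquad
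u_{>k}=s_{-i_m}s_{-i_{m-1}}\cdots s_{-i_{k+1}},
$$
and for $k\ge1$ put $v_{<k}=v_{\le k-1}$ and $u_{\ge k}=u_{>k-1}$. In particular,
$v_{\le m}=v$ and $u_{>0}=u^{-1}$.

\subsection{The factorization theorem for $L^{u,v}$}
When $R$ is a skew field, the formulas of the following theorem are those of
\cite[Theorem 4.11]{br}.

\begin{theorem}\label{th:main}
Let $(i_1,\dots,i_m)$ be a double reduced word for $(u,v)$, and let
$x=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$ with $t_1,\dots,t_m\in R^\times$. Then
$x\in L^{u,v}$, the twist $y=\psi^{u,v}(x)$ is defined, and for $k\in[1,m]$ and
$i=|i_k|$ we have
\begin{equation}\label{eq:main}
t_k=\begin{cases}
\Delta^i_{v_{<k},u_{>k}}(y)^{-1}\Delta^i_{v_{<k},u_{\ge k}}(y)
=\Delta^{i+1}_{v_{<k},u_{\ge k}}(y)^{-1}\Delta^{i+1}_{v_{<k},u_{>k}}(y)
&\text{if $i_k<0$,}\\[3pt]
\Delta^i_{v_{\le k},u_{>k}}(y)^{-1}\Delta^{i+1}_{v_{<k},u_{>k}}(y)
=\Delta^i_{v_{<k},u_{>k}}(y)^{-1}\Delta^{i+1}_{v_{\le k},u_{>k}}(y)
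&\text{if $i_k>0$.}
\end{cases}
\end{equation}
All quasiminors in \eqref{eq:main} are defined and invertible.
\end{theorem}

\begin{proof}
Start from $b_m=1$ and apply Lemma~\ref{le:move}(a) for $k=m,\dots,1$. Start from
$c_0=1$ and apply Lemma~\ref{le:move}(b) for $k=1,\dots,m$. We obtain
$b_k\in B^-$, $c_k\in U$, $\alpha_k\in Z_{i_k}$ and $\beta_k\in Z_{-i_k}$ with
$$
x_{i_k}(t_k)=b_{k-1}\,\alpha_k^\theta\,b_k^{-1}=c_{k-1}^{-1}\,\beta_k\,c_k .
$$
Use the first expression for the first $k$ factors of $x$, and the second for
the remaining factors. Both products telescope, so for every $k\in[0,m]$
\begin{equation}\label{eq:cut}
x=b_0\,(\alpha_1\cdots\alpha_k)^\theta\;b_k^{-1}c_k^{-1}\;
(\beta_{k+1}\cdots\beta_m)\,c_m .
\end{equation}
By Lemma~\ref{le:reduced},
\begin{equation}\label{eq:in Z}
\alpha_1\cdots\alpha_k\in Z(v_{\le k}),\qquad
\beta_{k+1}\cdots\beta_m\in Z(u_{>k}^{-1}).
\end{equation}

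The cases $k=m$ and $k=0$ say that $x\in b_0Z(v)^\theta$ and $x\in Z(u)\,c_m$.
Hence $x\in L^{u,v}$. They also give $x\ov{v^{-1}}\in b_0U$, by
\eqref{eq:theta}, and $\ov u^{\,-1}x\in U^-c_m$. Thus
$$
[x\ov{v^{-1}}]_-=b_0,\qquad[\ov u^{\,-1}x]_+=c_m,\qquad
y=(b_0^{-1}x\,c_m^{-1})^\theta .
$$

Now let $k$ be arbitrary. By \eqref{eq:cut}, \eqref{eq:in Z} and
\eqref{eq:theta},
$$
y=(\alpha_1\cdots\alpha_k)\;b_k^\iota\,c_k^\iota\;
(\beta_{k+1}\cdots\beta_m)^\theta
\ \in\ \ov{v_{\le k}}\;U^-\,b_k^\iota\,U\;\ov{u_{>k}}^{\,-1}.
$$
The diagonal entries of $b_k^\iota\in B^-$ are the inverses of those of $b_k$.
So Lemma~\ref{le:gauss} gives
\begin{equation}\label{eq:pivots}
\Delta^j_{v_{\le k},u_{>k}}(y)=\bigl((b_k)_{jj}\bigr)^{-1}
\qquad(k\in[0,m],\ j\in[1,n]).
\end{equation}

Finally, fix $k\ge1$. Let $(p,q)$ and $(p',q')$ be the diagonal entries of $b_k$
and $b_{k-1}$, respectively, in positions $i,i+1$. If $i_k<0$, then
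$v_{<k}=v_{\le k}$, and by \eqref{eq:pivots} the two ratios in \eqref{eq:main}
are $p\,(p')^{-1}$ and $q'q^{-1}$. If $i_k>0$, then $u_{>k}=u_{\ge k}$, and the
two ratios are $p\,(q')^{-1}$ and $p'q^{-1}$. In each case both equal $t_k$, by
\eqref{eq:diagonal}.
\end{proof}

\subsection{The factorization theorem for $G^{u,v}$}
In \cite{br} the twist is extended to $G^{u,v}=HL^{u,v}$ by the rule
$\psi^{u,v}(hx)=h\,\psi^{u,v}(x)$. We recover \cite[Theorem 4.16]{br} as well.

\begin{corollary}
Let $x$ and $y$ be as in Theorem~\ref{th:main}, and let
$h=\diag(h_1,\dots,h_n)\in H$. Then $h_j=\Delta^{u^{-1}(j)}_{u,e}(hx)$ for all
$j$, and \eqref{eq:main} holds with $y$ replaced by $\psi^{u,v}(hx)=hy$.
\end{corollary}

\begin{proof}
We have $\ov w^{\,-1}h=\diag(h_{w(1)},\dots,h_{w(n)})\,\ov w^{\,-1}$. Hence,
under the hypothesis of Lemma~\ref{le:gauss},
$$\Delta^j_{w,w'}(hg)=h_{w(j)}\,\Delta^j_{w,w'}(g).$$
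Since $\ov u^{\,-1}x\in U^-U$, we have $\Delta^j_{u,e}(x)=1$, and the first claim
follows. In each ratio in \eqref{eq:main} the two quasiminors have the same
marked row $w(j)$; for $i_k>0$ this is because $v_{\le k}=v_{<k}s_i$. So the
factors $h_{w(j)}$ cancel.
\end{proof}

\section{Other properties of the twist}
\label{sec:other}

The proof of Theorem~\ref{th:main} also inverts the formulas \eqref{eq:main}.
For commutative counterparts of the next statement see \cite{bz0,fz}.

\begin{corollary}
In the notation of Theorem~\ref{th:main}, fix $k\in[0,m]$ and $j\in[1,n]$. Put
$j_k=j$, and for $l\in[k+1,m]$ put $j_l=s_{i_l}(j_{l-1})$ and
$\varepsilon_l=\delta_{j_l,|i_l|}-\delta_{j_l,|i_l|+1}$. Then
$$
\Delta^j_{v_{\le k},u_{>k}}(y)
=t_m^{\varepsilon_m}\,t_{m-1}^{\varepsilon_{m-1}}\cdots
t_{k+1}^{\varepsilon_{k+1}} .
$$
\end{corollary}

\begin{proof}
By Lemma~\ref{le:move}(a),
$(b_{l-1})_{j_{l-1},j_{l-1}}=t_l^{-\varepsilon_l}\,(b_l)_{j_l,j_l}$. It remains
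to use $b_m=1$ and \eqref{eq:pivots}.
\end{proof}

We did not need the fact that the twist is a bijection
\cite[Theorem 4.9]{br}. The same method proves it.

\begin{proposition}
The twist $\psi^{u,v}$ is defined on all of $L^{u,v}$. It is a bijection
$L^{u,v}\to L^{v,u}$ with inverse $\psi^{v,u}$.
\end{proposition}

\begin{proof}
Argue with blocks as in Lemma~\ref{le:move}. If $g\in U$, then
$z_i(g_{i,i+1})^{-1}g\,\ov{s_i}\in U$. If $g\in U^-$, then
$\ov{s_i}\,g\,z_i(-g_{i+1,i})^{-1}\in U^-$. Thus $U\ov{s_i}\subset Z_iU$ and
$\ov{s_i}\,U^-\subset U^-Z_i$. Iterating along a reduced word for $w$ and using
Lemma~\ref{le:reduced}, we get
$$
U\ov wU=Z(w)\,U,\qquad B^-\ov wB^-=B^-Z(w)=B^-Z(w)^\theta .
$$
The last equality holds because $\theta$ is conjugation by an element of $H$,
and so preserves $B^-\ov wB^-$. Therefore $L^{u,v}$ consists exactly of the
matrices that can be written as
$$
x=b\,\alpha^\theta=\beta\,c\qquad
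(b\in B^-,\ \alpha\in Z(v),\ \beta\in Z(u),\ c\in U).
$$
For such a matrix $[x\ov{v^{-1}}]_-=b$ and $[\ov u^{\,-1}x]_+=c$, so
$$
\psi^{u,v}(x)=(b^{-1}xc^{-1})^\theta=b^\iota\beta^\theta=\alpha\,c^\iota .
$$
This is a presentation of the same kind with $u$ and $v$ exchanged. Hence
$\psi^{u,v}(x)\in L^{v,u}$, and applying $\psi^{v,u}$ to it gives
$(b^\iota)^\iota\alpha^\theta=x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfz} A.~Berenstein, S.~Fomin and A.~Zelevinsky,
Parametrizations of canonical bases and totally positive matrices,
\emph{Adv. Math.} \textbf{122} (1996), 49--149.

\bibitem{br} A.~Berenstein and V.~Retakh,
Noncommutative double Bruhat cells and their factorizations,
\emph{Int. Math. Res. Not.} (2005), no.~8, 477--516.
Statement numbers refer to arXiv:math/0407010.

\bibitem{bz0} A.~Berenstein and A.~Zelevinsky,
Total positivity in Schubert varieties,
\emph{Comment. Math. Helv.} \textbf{72} (1997), 128--166.

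\bibitem{bz} A.~Berenstein and A.~Zelevinsky,
Tensor product multiplicities, canonical bases and totally positive varieties,
\emph{Invent. Math.} \textbf{143} (2001), 77--128.

\bibitem{cl} J.~P.~Carvalho and Y.~Lei,
Matchings and clusters on plabic fences, arXiv:2609.08694.

\bibitem{cggs} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental,
Algebraic weaves and braid varieties, arXiv:2012.06931.

\bibitem{cgss} M.~Castronovo, M.~Gorsky, J.~Simental and D.~E.~Speyer,
Cluster deep loci and mirror symmetry, arXiv:2402.16970.

\bibitem{fz} S.~Fomin and A.~Zelevinsky,
Double Bruhat cells and total positivity,
\emph{J. Amer. Math. Soc.} \textbf{12} (1999), 335--380.

\bibitem{gr} I.~Gelfand and V.~Retakh,
Determinants of matrices over noncommutative rings,
\emph{Funct. Anal. Appl.} \textbf{25} (1991), 91--102.

\bibitem{gk} A.~Goncharov and M.~Kontsevich,
Spectral description of non-commutative local systems on surfaces and
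non-commutative cluster varieties, arXiv:2108.04168.

\bibitem{lm} J.-H.~Lu and Y.~Mi,
Generalized Bruhat cells and completeness of Hamiltonian flows of
Kogan--Zelevinsky integrable systems, arXiv:1708.01375.

\bibitem{mr} B.~Marsh and K.~Rietsch,
Parametrizations of flag varieties,
\emph{Represent. Theory} \textbf{8} (2004), 212--242.

\bibitem{me} A.~Mellit,
Cell decompositions of character varieties, arXiv:1905.10685.

\bibitem{mo} V.~Mouquin,
Cell decompositions of double Bott--Samelson varieties, arXiv:1310.4642.

\bibitem{sw} L.~Shen and D.~Weng,
Cluster structures on double Bott--Samelson cells, arXiv:1904.07992.

\end{thebibliography}

\end{document}
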